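\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\que{{\mathbb Q}}
\def\real{{\mathbb R}}
\def\zed{{\mathbb Z}}
\def\hyp{{\mathbb H}}
\def\eps{{\varepsilon}}
\def\spn{\operatorname{span}}

\begin{document}

\title{On sharp exponents in effective Witt decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a symmetric bilinear form over a number field $K$, having rank $r$ and Witt index $M$ on a subspace $Z$ of $K^N$. We prove that $(Z,F)$ has a Witt decomposition in which every hyperbolic plane has height $\ll H(F)^{r/2-1}H(Z)$ and the anisotropic component has height $\ll H(F)^{2M+3/2}H(Z)^2$, with explicit constants. The exponents known previously were of order $rM^2$ for $H(F)$ and $M^2$ for $H(Z)$. Examples over $\que$ show that both exponents for the hyperbolic planes are best possible. For the largest height of a component we obtain the optimal exponent of $H(Z)$ in all cases, and the optimal exponent of $H(F)$ when $r\le 2M+1$ or $r\ge 4M+5$. In the remaining range we determine the latter to within $3/2$.
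\end{abstract}

\maketitle

\section{Introduction and notation}

Let $F$ be a symmetric bilinear form on $K^N$, where $K$ is a number field. The same letter will stand for its matrix, and $F(x)=F(x,x)$. Consider a subspace $Z\subseteq K^N$ of dimension $L\ge2$ on which $F$ has rank $r$. By Witt's theorem there is an orthogonal decomposition
\begin{equation}
\label{witt}
Z=Z^{\perp}\perp\hyp_1\perp\dots\perp\hyp_M\perp V
\end{equation}
into the radical $Z^\perp$, hyperbolic planes $\hyp_i$, and an anisotropic space $V$. We call $M$ the Witt index, assume throughout that $M\ge1$, and put
$$k=\dim V=r-2M.$$
We refer to \cite{omeara} for the algebraic and local theory of quadratic forms.

Our subject is how small the heights of the components in (\ref{witt}) can be made. Questions of this kind begin with Cassels' bound \cite{cassels} for the least zero of a rational quadratic form. It was extended to totally isotropic subspaces by Schlickewei \cite{schl} and Schlickewei and Schmidt \cite{ss}, and to number fields by Vaaler \cite{v1,v2}. Fukshansky \cite{fuk} used Vaaler's theorems to give the first effective form of (\ref{witt}). As refined by Chan, Fukshansky and Henshaw \cite[Theorem 3.1]{cfh}, his bound is
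\begin{equation}
\label{old}
\max\{H(\hyp_i),H(V)\}\ll_{K,N}\left\{H(F)^{\frac{r+2M}{4}}H(Z)\right\}^{\frac{(M+1)(M+2)}{2}}.
\end{equation}
This is the best estimate that we know of; see also the survey \cite{survey}. Gaudron and R\'emond \cite{gr} later treated isotropic subspaces, isotropic bases and orthogonal bases in adelic spaces, obtaining optimal exponents in several cases. We pursue the same goal for the Witt decomposition.
\smallskip

Our heights are those of \cite{fuk}. Write $d$, $O_K$ and $\D_K$ for the degree, the ring of integers and the discriminant of $K$. For a place $v$, let $|\ |_v$ be the absolute value on $K_v$ extending a usual one on $\que$, and put $n_v=[K_v:\que_v]/d$. For finite $v$, let $O_v$ be the valuation ring of $K_v$. The {\it standard norm} $\|\ \|_v$ on $K_v^N$ is the Euclidean norm if $v\mid\infty$ and the maximum norm otherwise. Set
$$H(x)=\prod_v\|x\|_v^{n_v}.$$
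We define $H(F)$ by regarding $F$ as a vector in $K^{N^2}$. A subspace with basis $x_1,\dots,x_j$ has height $H(x_1\wedge\dots\wedge x_j)$, and $H(\{0\})=1$. Nonzero vectors and subspaces of $K^N$ have height at least $1$. Our constants, which do not involve $N$, are
$$\gamma=\left(L|\D_K|^{1/d}\right)^{1/2}\ge\sqrt2,\qquad \A=\gamma^{2M^2+7L}\left(3d|\D_K|^{1/2}\right)^{2M+3}.$$
The main result is the following.

\begin{thm} \label{main} There is a decomposition (\ref{witt}) with $H(Z^\perp)\le H(F)^{r/2}H(Z)$ and
\begin{align}
H(\hyp_i)&\le\A\,H(F)^{\frac r2-1}H(Z)\qquad(1\le i\le M),\label{planes}\\
H(V)&\le\A\,H(F)^{2M+\frac12\min\{k,3\}}H(Z)^2.\label{anis}
\end{align}
\end{thm}

Up to a constant, the bound on the radical is Vaaler's \cite{v2}. When $V$ is a line, the square of $H(Z)$ can be moved from $V$ to the planes.

\begin{thm} \label{line} If $k=1$, there is also a decomposition (\ref{witt}) with
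$$H(\hyp_i)\le\A\,H(F)^{2M}H(Z)^2\quad(1\le i\le M),\qquad H(V)\le\A\,H(F)^MH(Z).$$
\end{thm}

Together these theorems replace (\ref{old}) by the following estimate.

\begin{cor} \label{max} There is a decomposition (\ref{witt}) such that
$$\max\{H(\hyp_1),\dots,H(\hyp_M),H(V)\}\le\A\,H(F)^aH(Z)^b,$$
where
$$(a,b)=\begin{cases}
(r/2-1,\ 1)&\text{if }k=0,\\
(2M,\ 2)&\text{if }k=1,\\
(2M+1,\ 2)&\text{if }k=2,\\
(2M+3/2,\ 2)&\text{if }3\le k\le 2M+4,\\
(r/2-1,\ 2)&\text{if }k\ge 2M+5.
\end{cases}$$
\end{cor}

In the opposite direction we have three families of examples.

\begin{thm} \label{lower} Let $K=\que$, $M\ge1$ and $r\ge2M$. In each statement below, $(Z,F)$ is regular of dimension $r$ and Witt index $M$, and the conclusion holds for every decomposition (\ref{witt}).
\begin{enumerate}
\item[(a)] For all integers $t\ge2$ and $s\ge1$ there is a space with $H(F)\asymp_r t^2$, $H(Z)\asymp s$ and
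$$\max_iH(\hyp_i)\gg_r H(F)^{\frac r2-1}H(Z).$$
\item[(b)] If $k\ge1$, there are a fixed form $F$ and subspaces $Z$ of arbitrarily large height with
$$\max\{H(\hyp_1),\dots,H(\hyp_M),H(V)\}\ge\tfrac12H(Z)^2.$$
\item[(c)] If $k\ge1$ and $\eps>0$, there are forms $F$ of arbitrarily large height on $Z=\que^r$ with
$$\max_iH(\hyp_i)\ge H(F)^{r-1-\eps}\quad\text{or}\quad H(V)\ge H(F)^{2M+\frac{M}{r-1}-\eps}.$$
\end{enumerate}
\end{thm}

Thus, over $\que$, both exponents in (\ref{planes}) are always best possible. If (\ref{planes}) is retained and $k\ge1$, the exponent of $H(Z)$ in (\ref{anis}) cannot be lowered, and for $k=1$ neither can that of $H(F)$. In Corollary \ref{max}, $b$ is always optimal, and $a$ is optimal if $k\le1$ or $k\ge2M+5$. For $2\le k\le2M+4$ we do not determine the best value of $a$. We prove only that it lies between $2M+\frac{M}{r-1}$ and the value stated.
\smallskip

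The exponents in (\ref{old}) grow because a power of the height is lost whenever a plane is split off. We instead find the whole hyperbolic part in one step. We then give it new norms, for which splitting off a plane costs only a constant factor. Section~2 describes these changes of norms, and section~3 constructs and splits the hyperbolic part. The upper bounds are proved in section~4 and the lower bounds in section~5.

\section{Adelic norms on a bilinear space}

An {\it adelic space} is a finite-dimensional $K$-vector space $E$ with a norm $\|\ \|_v$ on each $E_v=E\otimes_KK_v$, subject to two conditions. Each $E_v$ has an orthonormal basis, meaning one in which the norm is the standard norm, and some basis of $E$ is orthonormal for almost all $v$. These are the rigid adelic spaces of \cite{siegel}. At a finite place, giving the norm amounts to giving its unit ball, an $O_v$-lattice.

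Subspaces, quotients, duals and exterior powers inherit such norms, and heights are defined as in section~1. Only finitely many subspaces have height below a given bound, and the height of a subspace is at most the product of the heights of the vectors in any of its bases. For subspaces $U\subseteq E$ and $S\subseteq E^*$, with $S^0\subseteq E$ the annihilator of $S$, one has
\begin{equation}
\label{exact}
H(E)=H(U)H(E/U),\qquad H(S^0)=H(E)H(S).
\end{equation}
We also use the fact that a linear map of norm at most $c$ has norm at most $c^j$ on $j$-th exterior powers.

In sections 2--4 all spaces under study have dimension at most $L$. The adelic form of Minkowski's second theorem (\cite[Theorem 3]{bv}, see also \cite{siegel}) then gives the following.

\begin{thm} \label{mink} An adelic space $E$ of dimension $n$ has a basis $b_1,\dots,b_n$ with $\|b_i\|_v\le1$ for all finite $v$, such that the numbers $\lambda_i=\max_{v\mid\infty}\|b_i\|_v$ satisfy
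$$\prod_{i=1}^nH(b_i)\le\prod_{i=1}^n\lambda_i\le\gamma^nH(E).$$
\end{thm}

We call this a {\it Minkowski basis}. A {\it normed bilinear space} is an adelic space $E$ with a symmetric bilinear form $F$ and numbers $c_v\in|K_v^\times|_v$, almost all equal to $1$, such that
\begin{equation}
\label{bound}
|F(x,y)|_v\le c_v\|x\|_v\|y\|_v\qquad(x,y\in E_v).
\end{equation}
For a subspace or subquotient $U$ of $E$ we put
$$T(U)=\kappa^{\frac12\dim U}H(U),\qquad\text{where }\kappa=\prod_vc_v^{n_v},$$
and we write $T(x)=T(Kx)$. A subspace of $K^N$ with the standard norms is a normed bilinear space with $c_v=\|F\|_v$ and $\kappa=H(F)$.

\begin{lem} \label{basic} Let $E$ be a regular normed bilinear space of dimension $n$.
\begin{enumerate}
\item[(a)] If $x,y\in E$ and $F(x,y)\ne0$, then $T(x)T(y)\ge1$.
\item[(b)] If $G_v$ is the Gram matrix of $F$ in an orthonormal basis of $E_v$, then
$$T(E)^2=\prod_v\left(c_v^n/|\det G_v|_v\right)^{n_v}\ge1.$$
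\item[(c)] The orthogonal complement in $E$ of a subspace $U$ satisfies $T(U^\perp)\le T(U)T(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from (\ref{bound}) and the product formula. The isomorphism $\varphi:E\to E^*$, $x\mapsto F(x,\cdot)$, has norm at most $c_v$ at $v$, so $|\det G_v|_v\le c_v^n$. If $G$ is the Gram matrix of a basis $x_1,\dots,x_n$ of $E$, then $|\det G|_v=|\det G_v|_v\|x_1\wedge\dots\wedge x_n\|_v^2$, and the product formula gives (b). Finally, (\ref{exact}) gives $H(U^\perp)=H(E)H(\varphi U)\le\kappa^{\dim U}H(U)H(E)$, which is (c).
\end{proof}

Quantities attached to a second family of norms will carry a prime. A {\it reduction} of $E$ is an adelic structure with $\|\ \|'_v\le\|\ \|_v$ for all $v$, for which (\ref{bound}) holds with the same $c_v$.

\begin{lem} \label{shrink} For any reduction of $E$ and any subspace $U$,
$$T(U)\le\frac{T'(U)}{T'(E)}\,T(E).$$
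\end{lem}

\begin{proof}
The quotient norms also decrease, so $H'(E/U)\le H(E/U)$. Now apply (\ref{exact}).
\end{proof}

The reductions we need come from two classical constructions, minimal majorants and maximal lattices.

\begin{lem} \label{local} Let $E$ be a regular normed bilinear space of dimension $n$ and Witt index $M$.
\begin{enumerate}
\item[(a)] There is a reduction, unchanged at the finite places, such that for each $v\mid\infty$ the Gram matrix in some orthonormal basis is diagonal with entries $\pm c_v$.
\item[(b)] If $n=2M$, there is a reduction with $T'(E)=1$.
\item[(c)] If $n=2M+1$, there are a reduction and a further structure $(\|\ \|''_v,c''_v)$ of normed bilinear space on $(E,F)$ such that
$$\|\ \|'_v\le\|\ \|''_v\ \text{ for all }v,\qquad T''(E)=1,\qquad\kappa/\kappa''=T'(E)^2.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $v\mid\infty$. By the spectral theorem, or by Takagi's factorization if $v$ is complex, there is an orthonormal basis $x_1,\dots,x_n$ in which the Gram matrix is diagonal with real entries $a_i$. Here $0<|a_i|\le c_v$. Declaring the vectors $(c_v/|a_i|)^{1/2}x_i$ orthonormal proves (a). In (b) and (c) we use these same archimedean norms for both new structures, with $c''_v=c_v$.

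Let $v$ be finite. After multiplying $F$ by an element of $K_v^\times$ we may suppose that $c_v=1$. Let $\Lambda'$ be maximal among the lattices which contain the unit ball and on which the bilinear form $F$ is $O_v$-valued. It exists because all such lattices lie in the $F$-dual of the unit ball. We take $\Lambda'$ as the unit ball of $\|\ \|'_v$, and write $\Lambda^\#$ for its $F$-dual.

Let $W\subseteq E_v$ be totally isotropic of dimension $M$. The form is $O_v$-valued on $\Lambda'+(W\cap\Lambda^\#)$, so $W\cap\Lambda^\#\subseteq\Lambda'$. A basis $e_1,\dots,e_M$ of $W\cap\Lambda^\#$ extends to a basis of $\Lambda^\#$, and the dual basis provides $f_1,\dots,f_M\in\Lambda'$ with $F(e_i,f_j)=\delta_{ij}$. The $2M$ vectors $e_i,f_i$ have Gram determinant $\pm1$, so they span an orthogonal summand of $\Lambda'$. If $n=2M$ this summand is all of $\Lambda'$, and (b) follows from Lemma \ref{basic}(b).

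If $n=2M+1$, the complementary summand is $O_vz$ for some $z$. Put $a=F(z)$, so that $|\det G'_v|_v=|a|_v$. The vectors $e_i$, $af_i$ and $z$ span a lattice $\Lambda''\subseteq\Lambda'$ whose Gram matrix is $a$ times a matrix in $GL_n(O_v)$. Take $\Lambda''$ as the unit ball of $\|\ \|''_v$, and let $c''_v=|a|_v$. At almost all places nothing has changed, and (c) follows from Lemma \ref{basic}(b).
\end{proof}

\section{Small hyperbolic subspaces}

In this section $E$ is a regular normed bilinear space of dimension $n$ and Witt index $M\ge1$. A subspace is {\it hyperbolic} if it is an orthogonal sum of hyperbolic planes. Equivalently, it is regular and has a totally isotropic subspace of half its dimension.

The first lemma is not new. It is the minimality argument underlying \cite{schl,ss,v1,gr}, and we include a proof for completeness.

\begin{lem} \label{gap} Let $W$ have least height among the totally isotropic subspaces of $E$ of dimension $M$. Then $T(y)\ge2^{-1/2}$ for all nonzero $y\in E/W$, and $T(W)\le\gamma^{2n-2M}T(E)$.
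\end{lem}

\begin{proof}
Let $U\subseteq E$ be the preimage of $Ky$. The quadratic form is nonzero on $U$ and vanishes on the hyperplane $W$. Hence it equals $\ell_1\ell_2$ on $U$, for nonzero $\ell_1,\ell_2\in U^*$ with $W=\ker\ell_1$. For finite $v$, Gauss's lemma gives $\|\ell_1\|_v\|\ell_2\|_v\le c_v$. For $v\mid\infty$, write $\ell_i=\|\ell_i\|_v\langle\cdot,x_i\rangle$ with unit vectors $x_i\in U_v$. Then
$$2F(x_1,x_2)=\|\ell_1\|_v\|\ell_2\|_v\left(1+|\langle x_1,x_2\rangle|^2\right),$$
so $\|\ell_1\|_v\|\ell_2\|_v\le2c_v$. As $\ker\ell_2$ is totally isotropic of dimension $M$, (\ref{exact}) gives
$$H(W)^2\le H(W)H(\ker\ell_2)=H(U)^2H(\ell_1)H(\ell_2)\le2\kappa H(W)^2H(y)^2.$$
This proves the first claim. Applying it to a Minkowski basis of $E/W$, we get $2^{-(n-M)/2}\le\gamma^{n-M}T(E)/T(W)$, which implies the second.
\end{proof}

\begin{lem} \label{hyp} There is a hyperbolic subspace $P\subseteq E$ of dimension $2M$ with
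$$T(P)\le\gamma^{2n-3M}T(E).$$
\end{lem}

\begin{proof}
Take $W$ as in Lemma \ref{gap} and a Minkowski basis $b_1,\dots,b_{n-M}$ of $E/W$. Number it so that $b_1,\dots,b_M$ map to a basis of $E/W^\perp$, and let $P$ be the preimage of their span. The pairing between $W$ and $P/W$ is perfect, so $P$ is regular and hence hyperbolic. By Lemma \ref{gap},
$$T(P)\le T(W)\prod_{i\le M}T(b_i)\le\frac{\gamma^{n-M}T(E)}{\prod_{i>M}T(b_i)}\le2^{\frac{n-2M}{2}}\gamma^{n-M}T(E).\qedhere$$
\end{proof}

Next we split a hyperbolic space into planes with no loss in the exponent.

\begin{lem} \label{split} If $n=2M$, then $E=\hyp_1\perp\dots\perp\hyp_M$ with $T(\hyp_i)\le\gamma^{2M(M+1)}T(E)$ for all $i$.
\end{lem}

\begin{proof}
We use induction on $M$, the case $M=1$ being trivial. Let $M\ge2$. By Lemmas \ref{shrink} and \ref{local}(b) we may assume that $T(E)=1$. We claim that there is then a hyperbolic plane $\hyp_1$ with $T(\hyp_1)\le\gamma^{4M}$.

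Take a Minkowski basis $b_1,\dots,b_{2M}$, so that $\prod T(b_i)\le\gamma^{2M}$. Its Gram determinant is nonzero, so some permutation $\pi$ has $F(b_i,b_{\pi(i)})\ne0$ for all $i$. The numbers $T(b_i)T(b_{\pi(i)})$ are at least $1$ by Lemma \ref{basic}(a), and their product is at most $\gamma^{4M}$. So each of them is at most $\gamma^{4M}$. If some $b_i$ is isotropic, we take $\hyp_1=\spn\{b_i,b_{\pi(i)}\}$.

Otherwise $T(b_i)\ge1$ for all $i$, and therefore $T(b_i)\le\gamma^{2M}$ for all $i$. The subspace $W$ of Lemma \ref{gap} has $T(W)\le\gamma^{2M}$, so by Theorem \ref{mink} it contains a vector $e\ne0$ with $T(e)\le\gamma^3$. Choose $i$ with $F(e,b_i)\ne0$. Then $\hyp_1=\spn\{e,b_i\}$ has $T(\hyp_1)\le\gamma^{2M+3}\le\gamma^{4M}$, and the claim is proved.

The space $\hyp_1^\perp$ is hyperbolic by Witt cancellation, and $T(\hyp_1^\perp)\le\gamma^{4M}$ by Lemma \ref{basic}(c). By induction it splits into planes with $T(\hyp_i)\le\gamma^{2(M-1)M+4M}=\gamma^{2M(M+1)}$.
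\end{proof}

The last lemma makes the exponent in (\ref{anis}) independent of $r$. It uses Meyer's theorem to pass to a smaller space; compare Watson's refinement \cite{watson} of Cassels' bound.

\begin{lem} \label{meyer} Suppose that $E\subseteq K^N$ carries the standard norms and that $n\ge m=2M+3$. Let primes refer to the reduction in Lemma \ref{local}(a). Then $E$ has a regular subspace $U$ of dimension $m$ and Witt index $M$ with
$$H'(U)\le\left(3d|\D_K|^{1/2}\right)^m\gamma^{3m+n}H(E).$$
\end{lem}

\begin{proof}
For the maximum norm on $\prod_{v\mid\infty}K_v$, the successive minima of $O_K$ are at least $1$ and have product at most $|\D_K|^{1/2}$. Hence every point lies within $\rho=\frac d2|\D_K|^{1/2}$ of $O_K$.

Take a Minkowski basis of $E$ for the standard norms, with $\lambda_1\le\dots\le\lambda_n$, and put $\mu_j=\lambda_{n-m+j}$ for $1\le j\le m$. Since $\lambda_i\ge H(b_i)\ge1$, we have $\mu_1\cdots\mu_m\le\gamma^nH(E)$.

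For $v\mid\infty$, let $S_v$ be spanned by $m$ vectors of the basis in Lemma \ref{local}(a). If $v$ is real we include at least $M$ vectors of each sign, which is possible because $E$ has Witt index $M$. The span of $b_1,\dots,b_{n-m+j}$ meets $S_v$ in dimension at least $j$. Hence $S_v$ has a $\|\ \|'_v$-orthonormal basis $t_{1,v},\dots,t_{m,v}$ with each $t_{j,v}$ in the corresponding span.

Put $R=3\gamma^3\rho$. Rounding coordinates, we find $u_j\in\sum_{i\le n-m+j}O_Kb_i$ such that
$$\|u_j-R\mu_jt_{j,v}\|'_v\le n\rho\mu_j\le\frac{R\mu_j}{3\sqrt m}\qquad\text{for all }v\mid\infty.$$
Let $U=\spn\{u_1,\dots,u_m\}$. The linear map $A_v:S_v\to U_v$ sending $t_{j,v}$ to $u_j/(R\mu_j)$ satisfies $\|A_vx-x\|'_v\le\frac13\|x\|'_v$. Therefore
$$|F(A_vx,A_vy)-F(x,y)|_v\le\tfrac79c_v\|x\|'_v\|y\|'_v\qquad(x,y\in S_v).$$
For each unit vector $x\in S_v$ there is a unit vector $y\in S_v$ with $F(x,y)=c_v$. So the form $F(A_vx,A_vy)$ is nondegenerate on $S_v$, and $U$ is regular of dimension $m$.

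If $v$ is real, the same inequality shows that this form stays positive definite on the span of the positive basis vectors, and negative definite on the span of the negative ones. Thus $U_v$ has Witt index at least $M$. This also holds at all other places, where an anisotropic space of odd dimension has dimension at most $3$. By the Hasse--Minkowski theorem $U$ has Witt index at least $M$, and so exactly $M$.

Finally, $\|u_j\|'_v\le1$ at finite places and $\|u_j\|'_v\le2R\mu_j$ at infinite ones. Hence $H'(U)\le(2R)^m\gamma^nH(E)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{line}}

We begin with a statement about regular spaces with arbitrary norms.

\begin{thm} \label{reg} A regular normed bilinear space $E$ of dimension $n$ and Witt index $M\ge1$ has a Witt decomposition with
$$T(\hyp_i)\le\gamma^{2M^2+2n}\,T(E),\qquad T(V)\le\gamma^{2n}\,T(E)^2.$$
\end{thm}

\begin{proof}
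Take $P$ from Lemma \ref{hyp} and split it by Lemma \ref{split}. The space $V=P^\perp$ is anisotropic, and Lemma \ref{basic}(c) bounds $T(V)$.
\end{proof}

For every $n>2M$, parts (a) and (b) of Theorem \ref{lower} show that neither exponent of $T(E)$ in this theorem can be lowered when $K=\que$.

\begin{proof}[Proof of Theorem \ref{main}]
We use the standard norms, so $\kappa=H(F)$. The quotient $Z/Z^\perp$ is a regular normed bilinear space with the same $c_v$. Thus $T(Z/Z^\perp)\ge1$, which by (\ref{exact}) is the bound on the radical. Some $r$ vectors of a Minkowski basis of $Z$ span a complement $E$ of $Z^\perp$. The space $E$ is regular, and since the omitted vectors have height at least $1$,
\begin{equation}
\label{compl}
H(E)\le\gamma^LH(Z),\qquad T(E)\le\gamma^LH(F)^{r/2}H(Z).
\end{equation}
If $k\le3$, then (\ref{planes}) and (\ref{anis}) follow from Theorem \ref{reg} and (\ref{compl}), because $r-k/2=2M+k/2$.

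Let $k\ge4$, and take the reduction of $E$ from Lemma \ref{local}(a). Among the hyperbolic subspaces of $E$ of dimension $2M$, let $P$ be one with $T'(P)$ least. Lemma \ref{hyp} gives $T'(P)\le\gamma^{2r-3M}T'(E)$, so $T(P)\le\gamma^{2r-3M}T(E)$ by Lemma \ref{shrink}. Splitting $P$ by Lemma \ref{split} and using (\ref{compl}), we obtain (\ref{planes}).

We may also apply Lemma \ref{hyp} to the subspace $U$ of Lemma \ref{meyer}. By the minimality of $P$ this gives $T'(P)\le\gamma^{M+6}T'(U)$. Let $V$ be the orthogonal complement of $P$ in $E$. Lemmas \ref{shrink} and \ref{basic}(c) yield
$$T(V)\le\frac{T'(V)}{T'(E)}\,T(E)\le T'(P)T(E)\le\gamma^{M+6}T'(U)T(E).$$
With $m=2M+3$, Lemma \ref{meyer} and (\ref{compl}) now give
$$H(V)\le\left(3d|\D_K|^{1/2}\right)^m\gamma^{7M+15+3L}H(F)^{\frac{m+r-k}{2}}H(Z)^2.$$
Since $7M+15\le4L$ and $m+r-k=4M+3$, this proves (\ref{anis}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
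Take $E$ as in (\ref{compl}), with the two structures of Lemma \ref{local}(c). Since $T''(E)=1$, Lemmas \ref{hyp} and \ref{basic}(c) give $E=P\perp V$, with $P$ hyperbolic and $V$ a line satisfying $T''(V)\le\gamma^{M+2}$. Hence
$$T'(V)\le\kappa^{1/2}H''(V)=T'(E)T''(V)\le\gamma^{M+2}T'(E).$$
By Lemma \ref{shrink}, $T(V)\le\gamma^{M+2}T(E)$. By Lemma \ref{basic}(c), $T(P)\le\gamma^{M+2}T(E)^2$. It remains to split $P$ by Lemma \ref{split} and to insert (\ref{compl}) with $r=2M+1$.
\end{proof}

Corollary \ref{max} follows from Theorem \ref{line} if $k=1$, and from Theorem \ref{main} otherwise. When $k=0$ we have $V=\{0\}$, and only (\ref{planes}) is needed.

\section{Proof of Theorem \ref{lower}}

Now $K=\que$, and implied constants may depend on $r$. The height of a subspace $U\subseteq\que^N$ is the covolume of $U\cap\zed^N$. We write $\Delta(U)$ for the Gram determinant of the form on a basis of this lattice.

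\begin{proof}[Proof of part (a)]
We adapt Kneser's example \cite[p.~87]{book}. On $\que^{r+1}$ put $\xi_1=x_1$ and $\xi_i=x_i-tx_{i-1}$ for $2\le i\le r$. Let
$$F(x)=-\sum_{i=1}^M\xi_i^2+\sum_{i=M+1}^r\xi_i^2,\qquad Z=\{x:x_{r+1}=sx_r\}.$$
Then $(Z,F)$ is regular of Witt index $M$, and $H(Z)\asymp s$. The matrix $F$ is integral with an entry equal to $1$, and $H(F)\asymp t^2$.

Let $\ell(x)=x_{r+1}$. For a regular subspace $U\subseteq Z$, define $w_U\in U$ by $F(w_U,\cdot)=\ell$ on $U$, and put $q(U)=F(w_U)$. This quantity is additive over orthogonal sums. On $Z$ we have $\ell=s\sum_it^{r-i}\xi_i$, so
$$q(Z)\le-s^2t^{2r-2}\left(1-t^{-2}-t^{-4}-\cdots\right)\le-\tfrac23s^2t^{2r-2}.$$
In any Witt decomposition $V$ is positive definite, so $q(V)\ge0$. Hence $|q(\hyp_i)|\gg s^2t^{2r-2}$ for some $i$.

Let $u_1,u_2$ be a basis of $\hyp_i\cap\zed^{r+1}$, and put $w=\ell(u_2)u_1-\ell(u_1)u_2$. Inverting the $2\times2$ Gram matrix gives $q(\hyp_i)=F(w)/\Delta(\hyp_i)$. Here $|\Delta(\hyp_i)|\ge1$. Also $\|w\|\le H(\hyp_i)$, since the nonzero coordinates of $w$ are distinct Grassmann coordinates of $u_1\wedge u_2$. Thus $H(F)H(\hyp_i)^2\gg s^2t^{2r-2}$, that is, $H(\hyp_i)\gg st^{r-2}$.
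\end{proof}

The other two parts rest on an obstruction at a large prime.

\begin{lem} \label{prime} Suppose that $F$ is integral and that $|\Delta(Z)|$ is $p$ or $2p$, for an odd prime $p$. Suppose that the eigenvalues of $F$ on the Euclidean space $Z\otimes\real$ have absolute values in $[\alpha,\beta]$. Then every Witt decomposition, with $P=\hyp_1\perp\dots\perp\hyp_M$, satisfies
$$\max_iH(\hyp_i)\ge p/\beta\qquad\text{or}\qquad H(V)\ge\tfrac12\alpha^{2M}H(P)H(Z).$$
\end{lem}

\begin{proof}
The integer $-\Delta(\hyp_i)$ is a nonzero square, and it is at most $\beta^2H(\hyp_i)^2$. If $p$ divides it for some $i$, the first alternative holds. Otherwise $p\nmid\Delta(P)$, because $\Delta(P)$ divides $\prod\Delta(\hyp_i)$.

Let $\Lambda=Z\cap\zed^N$, let $\Lambda^*\subset Z^*$ be the dual lattice, and let $\varphi(x)=F(x,\cdot)$. The group $(\varphi(P)\cap\Lambda^*)/\varphi(P\cap\Lambda)$ embeds in $\Lambda^*/\varphi(\Lambda)$, which has order $|\Delta(Z)|$. By restriction of linear forms to the regular space $P$, it also embeds in the cokernel of $P\cap\Lambda\to(P\cap\Lambda)^*$, which has order $|\Delta(P)|$. So its order is at most $2$. It follows that $H(\varphi P)\ge\frac12\alpha^{2M}H(P)$, and $H(V)=H(Z)H(\varphi P)$ by (\ref{exact}).
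\end{proof}

\begin{proof}[Proof of part (b)]
For a prime $p\equiv1\pmod 4$, write $p=u^2+w^2$ and let
$$F(x)=\sum_{i=1}^{r-M}x_i^2-\sum_{i=r-M+1}^{r+1}x_i^2,\qquad Z=\que^{r-1}\times\que(u,w).$$
Then $H(Z)=\sqrt p$, $|\Delta(Z)|=p$, and we may take $\alpha=\beta=1$. The space $Z$ is the orthogonal sum of $M-1$ hyperbolic planes and the diagonal form $\langle1,\dots,1,-p\rangle$ with $k+1\ge2$ ones. So its Witt index is $M$.

Consideration of signatures shows that $P\not\subseteq\que^{r-1}\times\{0\}$. Expand a primitive Grassmann vector of $P$ using the obvious orthogonal basis of $Z\cap\zed^{r+1}$. It has a nonzero integer coefficient on some wedge product involving $(u,w)$, so $H(P)\ge\sqrt p$. Both alternatives of Lemma \ref{prime} now give a component of height at least $p/2$.
\end{proof}

For part (c) we need forms of nearly prime determinant with no small hyperbolic subspace of dimension $2M$. We find them by counting hyperplane sections of a fixed form. Assume $k\ge1$, put $N=r+1\ge2M+2$, and let
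$$F_0(z)=2(z_1z_2+\dots+z_{2M+1}z_{2M+2})+z_{2M+3}^2+\dots+z_N^2.$$
Its matrix is a permutation matrix. Hence (\ref{bound}) holds with all $c_v=1$, and $H(U^\perp)=H(U)$ for all $U\subseteq\que^N$. We will use the standard fact that a lattice of rank $j$ and covolume $D$, containing $j$ independent vectors of length $O(Y)$, has $O(Y^j/D)$ points of length $O(Y)$.

\begin{lem} \label{count} The number of hyperbolic subspaces of $(\que^N,F_0)$ of dimension $2M$ and height at most $X$ is $O_\eps(X^{r+\eps})$ for every $\eps>0$.
\end{lem}

\begin{proof}
Franke, Manin and Tschinkel \cite{fmt} proved that on the quotient of a semisimple group by a rational parabolic subgroup, the number of rational points of anticanonical height at most $B$ is asymptotic to a constant times $B(\log B)^{e}$, for some $e\ge0$. The totally isotropic subspaces $W$ of dimension $M$ form such a variety. Its normal bundle in the Grassmannian is $\operatorname{Sym}^2W^*$, so its anticanonical bundle is $\mathcal O(N-M-1)$. Hence there are $O_\eps(t^{N-M-1+\eps})$ such $W$ with $H(W)\le t$.

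The lattice $\Gamma_W=\zed^N/(W\cap\zed^N)$ has rank $N-M$ and covolume $1/H(W)$, and it is generated by vectors of length at most $1$. So for $Y\ge\frac12$ it has $O(H(W)Y^{N-M})$ points of length at most $Y$.

Let $P$ be one of the subspaces to be counted. Apply Lemma \ref{gap} to $P$, and Theorem \ref{mink} to $P/W$. We find that $P$ is determined by some $W$ and by vectors $y_1,\dots,y_M\in\Gamma_W$ with
$$\|y_i\|\ge2^{-1/2},\qquad H(W)\prod_i\|y_i\|\ll X.$$
In particular $H(W)\ll X$. There are $O((\log2X)^{M+1})$ choices of dyadic ranges $H(W)\asymp t$, $\|y_i\|\asymp Y_i$. Each contributes
$$\ll_\eps t^{N-M-1+\eps}\,t^M(X/t)^{N-M}=t^{M-1+\eps}X^{N-M}\ll X^{N-1+\eps}.\qedhere$$
\end{proof}

\begin{proof}[Proof of part (c)]
Let $B$ be large. Choose a prime $p\in[B^2,2B^2]$, coprime integers $z_1,z_3\in[B,2B]$, and even integers $z_5,\dots,z_N\in[0,B]$. The equation $F_0(z)=-2p$ is then linear in $z_2,z_4$, and has an integer solution with $z_2,z_4=O(B)$. This produces a set $\mathcal Z$ of $\gg B^N/\log B$ primitive vectors, all with $\|z\|\asymp B$.

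Let $U$ be a subspace of dimension $j$ with $H(U)\le B$. The lattice $U^\perp\cap\zed^N$ has covolume $H(U)$. Its successive minima are at least $1$, so all of them are $O(B)$. Hence $U^\perp$ contains $O(B^{N-j}/H(U))$ elements of $\mathcal Z$.

Fix a small $\eta>0$, and put $Y=B^{1/r-\eta}$ and $X=B^{2M/(r-1)-\eta}$. Both are at most $B$. Summing over dyadic ranges of heights, we see that the number of $z\in\mathcal Z$ orthogonal to a line of height at most $Y$ is
$$\ll B^{N-1}Y^r=B^{N-r\eta}.$$
Likewise, by Lemma \ref{count}, the number orthogonal to a hyperbolic subspace of dimension $2M$ and height at most $X$ is
$$\ll_\eta B^{N-2M}X^{r-1+\eta}\le B^{N-(r-2)\eta}.$$
Since $r\ge3$, for large $B$ some $z\in\mathcal Z$ is of neither kind. Fix such a $z$.

The lattice $\Lambda=z^\perp\cap\zed^N$ has rank $r$ and covolume $\asymp B$. Its Gram determinant is $\pm2p$, since $F_0$ is unimodular and $z$ is primitive. A hyperbolic plane is isometric to $\langle-2p,2p\rangle$, so by Witt cancellation $z^\perp$ is the orthogonal sum of $M$ hyperbolic planes and $\langle2p,1,\dots,1\rangle$. Thus its Witt index is $M$.

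Put $h=B^{1/r}$. The successive minima of $\Lambda$ exceed $Y=h^{1-r\eta}$ and have product $\asymp h^r$. So $\Lambda$ has a basis of vectors of length at most $h^{1+O(\eta)}$. Let $F$ be the Gram matrix of $F_0$ in this basis, regarded as a form on $Z=\que^r$. Its entries have absolute value at most $h^{2+O(\eta)}$, and $|\det F|=2p\asymp h^{2r}$. Hence all its eigenvalues have absolute value $h^{2+O(\eta)}$. The entries are coprime because $2p$ is squarefree, so $H(F)=h^{2+O(\eta)}$ as well.

A hyperbolic subspace $P$ of $(Z,F)$ of dimension $2M$ corresponds to a hyperbolic subspace of $z^\perp$ of height at most $h^{2M+O(\eta)}H(P)$. By the choice of $z$, this height exceeds $X$. Therefore
$$H(P)\ge h^{\frac{2Mr}{r-1}-2M-O(\eta)}=H(F)^{\frac{M}{r-1}-O(\eta)}.$$
Lemma \ref{prime} now shows that every Witt decomposition satisfies
$$\max_iH(\hyp_i)\ge H(F)^{r-1-O(\eta)}\quad\text{or}\quad H(V)\ge H(F)^{2M+\frac{M}{r-1}-O(\eta)}.$$
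Taking $\eta$ small in terms of $\eps$ and $r$, and letting $B\to\infty$, we obtain (c).
\end{proof}

\end{document}
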